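\documentclass[a4paper,12pt]{amsart}

\def\d{\partial}
\def\CP1{\mathbb{C}\mathrm{P}^1}
\def\C{\mathbb{C}}
\def\hK{\widehat{K}}
\DeclareMathOperator{\Res}{Res}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}

\title[Goulden-Jackson-Vakil formula and one soliton]{A short proof of Shadrin's theorems on the Goulden-Jackson-Vakil formula}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Shadrin arranged the ``intersection numbers'' of the Goulden-Jackson-Vakil formula into a tau-function of the KP hierarchy, and expressed it through the exponential of an operator of cut-and-join type. We observe that his series is a Gaussian average of a single soliton. Hirota equations then reduce to one residue with four terms, and the operator formula reduces to the Leibniz rule. No theory of the KP hierarchy is used beyond its definition.
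\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Hurwitz numbers}

Fix $g\geq 0$, $n\geq 1$, and positive integers $b_1,\dots,b_n$. Throughout the text we put
\[
d=b_1+\cdots+b_n,\qquad m=2g-1+n.
\]
The Hurwitz number $h_{g,b_1,\dots,b_n}$ enumerates genus $g$ coverings of $\CP1$ that have one preimage of $0$, have $n$ numbered preimages of $\infty$ of multiplicities $b_1,\dots,b_n$, and are simply branched over $m$ other prescribed points. Each covering contributes $1/|\mathrm{Aut}|$.

\subsection{GJV-formula}

Let $S(s)=\sinh(s/2)/(s/2)$, and let $[s^k]$ denote the coefficient of $s^k$. Goulden, Jackson, and Vakil~\cite[Theorem~3.1]{GJV} found that
\begin{equation}\label{eq:GJV}
\frac{h_{g,b_1,\dots,b_n}}{d\cdot m!}=d^{m-2}\,[s^{2g}]\,\frac{S(b_1s)\cdots S(b_ns)}{S(s)}.
\end{equation}
For $m\geq 2$ this is a polynomial in $b_1,\dots,b_n$, and their ``intersection numbers'' are defined by its coefficients. Namely, the coefficient of $b_1^{k_1}\cdots b_n^{k_n}$ is denoted by $(-1)^j\langle\lambda_{2j}\tau_{k_1}\cdots\tau_{k_n}\rangle_g$, where $2j+\sum k_i=4g-3+n$. All other brackets are zero. The notation reflects the conjecture that these numbers are integrals over a variety of dimension $4g-3+n$ (see~\cite{DL} for a partial resolution). Nothing below depends on this conjecture.

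The part of degree $4g-3+n-2j$ in~\eqref{eq:GJV} comes from the term $s^{2j}$ of $1/S(s)$. So the definition can be written as
\begin{equation}\label{eq:def}
\sum_{j,k_1,\dots,k_n}(-u^2)^j\langle\lambda_{2j}\tau_{k_1}\cdots\tau_{k_n}\rangle_g\prod_{i=1}^n b_i^{k_i}
=d^{m-2}\,[s^m]\,\frac{\prod_{i=1}^n sS(b_is)}{sS(us)}.
\end{equation}

\subsection{Relation to Hirota equations}

Shadrin and Zvonkine~\cite{SZ} built a solution of Hirota equations from the brackets with $j=0$. Shadrin~\cite{Sh}, adapting Kazarian's method~\cite{Ka}, shortened their argument, included all $j$, and obtained an explicit formula. These results are Theorems~\ref{thm1} and~\ref{thm2} below. The same scheme was applied to completed cycles in~\cite{SSZ}.

The proof in~\cite{Sh}, the simplest that we have found in the literature, passes through a second tau-function, which generates the Hurwitz numbers. One solves the cut-and-join equation, makes an infinite triangular change of variables, conjugates the operators by it, and transforms the two unstable terms separately. Integrability enters through the quoted theorem that the cut-and-join operator and the change of variables act by symmetries of the KP hierarchy. That theorem comes from the boson-fermion correspondence.

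\subsection{Averaging a soliton}

We sum the definition~\eqref{eq:def} directly, and the result is an average of one soliton (Proposition~\ref{prop:average}). It can be substituted into Hirota equations by hand, which proves Theorem~\ref{thm1}. Differentiating the soliton twice proves Theorem~\ref{thm2}. Thus we need neither the second tau-function, nor the change of KP variables, nor commutation relations, nor symmetries of the hierarchy. We use the explicit form of~\eqref{eq:GJV}, where~\cite{Sh} uses the polynomiality that follows from it. This hides no work: the same differentiation proves~\eqref{eq:GJV} in a few lines (Section~\ref{sec:GJV}).

Several ingredients are known. The solutions in Proposition~\ref{prop:hirota} are the classical Gram determinant solutions of size one, cf.~\cite{Na}. They are combinations of hook Schur functions, so Proposition~\ref{prop:average} is a counterpart of the hook expansion of the Hurwitz series in~\cite{SZ}. It is also close to the genus expansion ansatz of~\cite{GJV}. Proposition~\ref{prop:M} is an instance of the fermionic description of cut-and-join operators used in~\cite{Ka}. For $r=0$ our proof of it is essentially a computation made by Buryak and Rossi~\cite[Section~3.1.2]{BR} for the dispersionless quantum KdV hierarchy, which Blot~\cite{Bl} related to the numbers $h_{g,b_1,\dots,b_n}$. Our contribution is to write Shadrin's series in the form~\eqref{eq:average} and to deduce both theorems from it.

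\subsection{Hirota equations}

Take two sets of variables $q_i$ and $\tilde q_i$, $i\geq 1$. A tilde over a series means that $q$ is replaced by $\tilde q$. Put
\[
\xi(z)=\sum_{i\geq 1}\frac{q_iz^i}{i}.
\]
A formal power series $f(q)$ satisfies Hirota equations, that is, it is a KP tau-function in the times $q_i/i$ (see~\cite{MJD}), if
\begin{equation}\label{eq:hirota}
\Res_\zeta\, e^{\xi(\zeta)-\tilde\xi(\zeta)}\,f\bigl(\{q_i-\zeta^{-i}\}\bigr)\,f\bigl(\{\tilde q_i+\zeta^{-i}\}\bigr)=0.
\end{equation}
Here $\Res_\zeta$ is the coefficient of $\zeta^{-1}$.

The statements involve the operators
\begin{gather*}
\Lambda_0=\sum_{i\geq 1} iq_i\frac{\d}{\d q_i},\qquad
\Lambda_1=\sum_{i\geq 1} iq_{i+1}\frac{\d}{\d q_i},\\
M_r=\frac12\sum_{i,j\geq 1}\left((i+j-r)\,q_iq_j\frac{\d}{\d q_{i+j-r}}+ij\,q_{i+j+r}\frac{\d^2}{\d q_i\d q_j}\right),
\end{gather*}
where $r=0,1,2$ and the term $0\cdot\d/\d q_0$ is omitted.

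\section{The generating series as an averaged soliton}

\subsection{The two theorems}

Let $L=u\Lambda_0+\Lambda_1$ and $T_k=L^kq_1$, so that $T_0=q_1$ and $T_1=uq_1+q_2$. Following~\cite{Sh}, put
\[
G=\sum_{g,n}\frac{1}{n!}\sum_{j,k_1,\dots,k_n}(-1)^ju^{2j+1}\langle\lambda_{2j}\tau_{k_1}\cdots\tau_{k_n}\rangle_g\,T_{k_1}\cdots T_{k_n},
\]
and, for an arbitrary $c=c(u)$,
\[
\tau=c+\frac{q_1+q_1q_2}{u}+q_1^2+\left(\Lambda_0+\frac1u\Lambda_1\right)^2G.
\]

\begin{theorem}[Shadrin]\label{thm1}
As a series in $q_1,q_2,\dots$ depending on the parameter $u$, $\tau$ satisfies Hirota equations.
\end{theorem}

\begin{theorem}[Shadrin]\label{thm2}
The series $\tau$ equals
\[
\exp(M_2+2uM_1+u^2M_0)\left(c+\frac{q_1}{u}\right).
\]
\end{theorem}

\subsection{Summation of GJV-formula}

Our main object is the soliton
\[
K(z,w)=\frac{E-1}{z-w},\qquad E=e^{\xi(z)-\xi(w)}.
\]
It is a power series in $q$ whose coefficients are polynomials in $z,w$. Put
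\begin{equation}\label{eq:coordinates}
z=\frac{e^{ux}-1}{u},\qquad w=\frac{e^{uy}-1}{u},\qquad \hK=e^{u(x+y)/2}K(z,w).
\end{equation}
Then $\hK$ is a power series in $u$ and $q$ whose coefficients are polynomials in $x,y$. Hence the infinite sums of its derivatives that appear below are finite in each coefficient. We also use the coordinates $s,t$ given by $x=t+s/2$, $y=t-s/2$. In these coordinates
\[
z-w=e^{ut}sS(us),\qquad \d_s\d_t=\tfrac12(\d_x^2-\d_y^2).
\]

\begin{proposition}\label{prop:average}
The series $\tau$ is the Gaussian average
\begin{equation}\label{eq:average}
\tau=c+\frac1u\, e^{\d_x^2/2}\,e^{-\d_y^2/2}\,\hK\Big|_{x=y=0}.
\end{equation}
\end{proposition}

\begin{proof}
Let $\phi(x)=\xi(z)$. Since $L\xi(z)=(1+uz)\xi'(z)-q_1$ and $\d_xz=1+uz$, we have $L\phi=\phi'-q_1$. Thus $\phi^{(k+1)}(0)=L^k\phi'(0)=T_k$. Write
\begin{equation}\label{eq:expansion}
\hK=\sum_{n\geq 1}\frac{(\phi(x)-\phi(y))^n}{n!\,sS(us)}=\sum_{m\geq 0}K_m(t)s^m.
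\end{equation}
The derivations $L$ and $\d_t$ agree on $\phi(x)-\phi(y)$, so $LK_m=K_m'$.

The linear map $b_1^{k_1}\cdots b_n^{k_n}\mapsto T_{k_1}\cdots T_{k_n}$ sends
\[
e^{td}\prod_{i=1}^n sS(b_is)=\prod_{i=1}^n\frac{e^{b_ix}-e^{b_iy}}{b_i}
\qquad\text{to}\qquad(\phi(x)-\phi(y))^n,
\]
by Taylor's formula. Apply this map to~\eqref{eq:def}, writing $d^{m-2}$ as $\d_t^{m-2}e^{td}|_{t=0}$, and sum over $g$ and $n$ with the weight $u/n!$. On the right we may sum over all $m\geq 2$ and $n\geq 1$: as $S$ is even, only the values $m=2g-1+n$ contribute. We get
\begin{equation}\label{eq:G}
G=u\sum_{m\geq 2}K_m^{(m-2)}(0).
\end{equation}
Since $K_0=\phi'$ and $K_1=(\phi')^2/2$, it follows that
\[
u(\tau-c)=T_0+T_0T_1+\frac{L^2G}{u}=\sum_{m\geq 0}K_m^{(m)}(0)=e^{\d_s\d_t}\hK\Big|_{s=t=0}.\qedhere
\]
\end{proof}

\subsection{Averages of the soliton}

Let $R$ be a commutative $\C$-algebra of scalars. Linear functionals on polynomials are applied to series coefficient by coefficient.

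\begin{proposition}\label{prop:hirota}
For any $c\in R$ and any $R$-linear maps $\alpha\colon R[z]\to R$ and $\beta\colon R[w]\to R$, the series $f=c+\alpha\beta K$ satisfies Hirota equations.
\end{proposition}

\begin{proof}
The shift $q_i\mapsto q_i\mp\zeta^{-i}$ multiplies $E$ by $\bigl((\zeta-z)/(\zeta-w)\bigr)^{\pm1}$, expanded in $\zeta^{-1}$. So it turns $K$ into $K-E/(\zeta-w)$ and $K+E/(\zeta-z)$, respectively. With $A=\alpha\, e^{\xi(z)}$ and $B=\beta\, e^{-\tilde\xi(w)}$, the left-hand side of~\eqref{eq:hirota} becomes
\[
\Res_\zeta\, e^{\xi(\zeta)-\tilde\xi(\zeta)}
\left(f-A\cdot\beta\,\frac{e^{-\xi(w)}}{\zeta-w}\right)
\left(\tilde f+B\cdot\alpha\,\frac{e^{\tilde\xi(z)}}{\zeta-z}\right).
\]
The coefficients of $e^{\xi(\zeta)-\tilde\xi(\zeta)}$ are polynomials in $\zeta$. So we open the brackets and, under $\alpha$ and $\beta$, add the residues at $\zeta=z$ and $\zeta=w$. The four terms give
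\[
0+ABf-AB\tilde f-AB\cdot\alpha\beta\,\frac{E-\tilde E}{z-w}.
\]
This is zero, because the last fraction is $K-\tilde K$.
\end{proof}

\subsection{Derivatives of the soliton}

For a polynomial $P$ let
\[
D_P=\d_z\circ P(z)\,\d_z-\d_w\circ P(w)\,\d_w.
\]

\begin{proposition}\label{prop:M}
If $r=0,1,2$ and $P(z)=z^{2-r}$, then $2M_rK=D_PK$.
\end{proposition}

\begin{proof}
Put $\rho=1/(z-w)$ and $\eta(z)=P(z)\xi'(z)=\sum_{N\geq 1-r}q_{N+r}z^{N+1}$. We have $i\,\d E/\d q_i=(z^i-w^i)E$ and, for $N\geq -1$,
\[
\sum_{\substack{i+j=N\\ i,j\geq 1}}(z^i-w^i)(z^j-w^j)=(N+1)(z^N+w^N)-2\rho\,(z^{N+1}-w^{N+1}).
\]
Therefore
\begin{align*}
2M_rK={}&\rho E\,\bigl(\eta(z)\xi'(z)-\eta(w)\xi'(w)+\eta'(z)+\eta'(w)\bigr)\\
&-2\rho^2E\,\bigl(\eta(z)-\eta(w)\bigr),
\end{align*}
where the two terms $\eta\xi'$ come from the first order part of $M_r$.

Now apply $D_P$ to the product $K=(E-1)\rho$ by the Leibniz rule. The first line above is $\rho\,D_PE$, and the second is the cross term. The remaining term $(E-1)D_P\rho$ vanishes, since for $\deg P\leq 2$
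\[
D_P\rho=2\rho^3\bigl(P(z)-P(w)\bigr)-\rho^2\bigl(P'(z)+P'(w)\bigr)=0.\qedhere
\]
\end{proof}

\subsection{Proof of Theorems~\ref{thm1} and~\ref{thm2}}

Formula~\eqref{eq:average} says that $\tau=c+\alpha\beta K$, where
\[
\alpha\,p=\frac1u\,e^{\d_x^2/2}\bigl(e^{ux/2}p(z)\bigr)\Big|_{x=0},\qquad
\beta\,p=e^{-\d_y^2/2}\bigl(e^{uy/2}p(w)\bigr)\Big|_{y=0}.
\]
So Theorem~\ref{thm1} is a case of Proposition~\ref{prop:hirota}, with $R=\C((u))[c]$.

Let $M=M_2+2uM_1+u^2M_0$. By Proposition~\ref{prop:M}, $2MK=D_PK$ for $P=(1+uz)^2$. In the coordinates~\eqref{eq:coordinates} we have $\d_z=e^{-ux}\d_x$ and $P(z)=e^{2ux}$, so
\begin{equation}\label{eq:chain}
\d_z\circ P(z)\,\d_z=\d_x^2+u\d_x=e^{-ux/2}\circ\d_x^2\circ e^{ux/2}-u^2/4,
\end{equation}
and likewise for $w$. Hence $M\hK=\d_s\d_t\hK$. The operators $M$ and $\d_s\d_t$ act on different variables, and $\hK|_{s=t=0}=q_1$. Therefore
\begin{equation}\label{eq:exp}
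\exp(M)\,q_1=e^{\d_s\d_t}\hK\Big|_{s=t=0}=u(\tau-c).
\end{equation}
As $Mc=0$, this is Theorem~\ref{thm2}.\qed

\subsection{Back to Hurwitz numbers}\label{sec:GJV}

To make the text independent of~\cite{GJV}, we derive~\eqref{eq:GJV} from Proposition~\ref{prop:M}, whose proof did not use it.

Describe coverings by their monodromy, and fix one of the $d!/d$ cycles of length $d$ as the monodromy at $0$. Then $d\cdot h_{g,b_1,\dots,b_n}$ is the number of ways to multiply this cycle by a sequence of $m$ transpositions and to number the cycles of the product so that their lengths are $b_1,\dots,b_n$. Record a permutation with these cycle lengths by $q_{b_1}\cdots q_{b_n}$. A transposition either cuts one cycle or joins two, and the two parts of $M_0$ count these possibilities. So the terms with $n$ factors in $M_0^m(q_1+q_2+\cdots)$ are
\[
\frac1{n!}\sum_{b_1,\dots,b_n}d\cdot h_{g,b_1,\dots,b_n}\,q_{b_1}\cdots q_{b_n}.
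\]

Now take $P=z^2$, $z=e^x$, and $w=e^y$, so that~\eqref{eq:chain} holds with $u=1$. By Proposition~\ref{prop:M}, the series
\[
W=e^tK(e^x,e^y)=\sum_{n\geq 1}\frac1{n!}\sum_{b_1,\dots,b_n}e^{td}\,\frac{\prod_{i=1}^n sS(b_is)}{sS(s)}\,q_{b_1}\cdots q_{b_n}
\]
satisfies $M_0^mW=(\d_s\d_t)^mW$. At $s=t=0$ we have $W=q_1+q_2+\cdots$. Comparing the coefficients, which are symmetric in $b_1,\dots,b_n$, we find
\[
d\cdot h_{g,b_1,\dots,b_n}=m!\,d^m\,[s^m]\,\frac{\prod_{i=1}^n sS(b_is)}{sS(s)},
\]
which is~\eqref{eq:GJV}.

\section{Intersections of $\psi$-classes}

The brackets with $j=0$ are collected in the series $F=(G/u)|_{u=0}$, in which $T_k$ becomes $k!\,q_{k+1}$. Its known properties can also be read off from~\eqref{eq:G}. In this section $u=0$, so $z=x$, $w=y$, $\hK=K$, and $L=\Lambda_1$.

\subsection{String equation}

We have $\d K/\d q_1=E=1+sK$, so $\d K_m/\d q_1=K_{m-1}$ for $m\geq 1$. Differentiating~\eqref{eq:G}, we recover the string equation of~\cite{GJV}:
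\[
\frac{\d F}{\d q_1}=\sum_{m\geq 1}K_m^{(m-1)}(0)=\frac{q_1^2}{2}+\Lambda_1F.
\]

\subsection{An explicit formula}

One more differentiation gives $\d^2F/\d q_1^2=\sum_{m\geq 0}K_m^{(m)}(0)$. By the first equality in~\eqref{eq:exp} and by Proposition~\ref{prop:hirota}, we obtain the following statement, which contains \cite[Theorems~3 and~4]{Sh}.

\begin{theorem}
The second derivative of $F$ is
\[
\frac{\d^2F}{\d q_1^2}=e^{(\d_z^2-\d_w^2)/2}\,\frac{e^{\xi(z)-\xi(w)}-1}{z-w}\bigg|_{z=w=0}=\exp(M_2)\,q_1,
\]
and its sum with any constant satisfies Hirota equations.
\end{theorem}

\end{document}
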